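\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks, linktocpage, citecolor = purple, linkcolor = blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\te}{\widetilde{e}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tGa}{\widetilde{\Gamma}}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
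\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\mult}{mult}
\let\Im\relax
\DeclareMathOperator{\Im}{Im}

\title{A short proof of the matroidal reconstruction of the tropical Prym variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
R\"ohrle and Zakharov reconstructed the principalized Prym variety of a harmonic double cover of metric graphs from its signed graphic matroid, decorated with an orientation, an index function, and edge lengths. We give a short, self-contained proof of their theorem. It treats free and dilated covers together, and replaces the classification of the bases and circuits of the matroid by one computation on a graph with doubled edges. The same computation gives invariance under simplification, and shows that the decorated matroid also determines the induced polarization.
\end{abstract}

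\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A smooth algebraic curve determines a principally polarized abelian variety, its Jacobian, and an \'etale double cover of curves determines another, its Prym variety~\cite{Mum74}. Both have tropical counterparts, which are real tori built from the homology of metric graphs. The tropical Jacobian~\cite{MZ08} depends only on the graphic matroid and the edge lengths, a fact that underlies the tropical Torelli theorem of~\cite{CV10} and~\cite{BMV11}. Behind this fact is the observation that the homology of a graph is spanned by simple cycles, whose nonzero coefficients are all $\pm1$.

The \emph{tropical Prym variety} $\Prym(\tGa/\Ga)$ of a harmonic double cover $\pi:\tGa\to\Ga$ was introduced in~\cite{JL18}. The cycles that play the role of simple cycles now have coefficients $\pm1$ and $\pm2$, and a matroid alone cannot tell these apart. R\"ohrle and Zakharov~\cite{RZ23} attach to $\pi$ a matroid $M$, which they identify with a signed graphic matroid in the sense of Zaslavsky~\cite{Zas82}, and supply the missing information by an \emph{index function} on the independent sets of the dual $M^*$. From these data, an orientation, and the edge lengths they construct a torus $\Prym(M)$, and they compare it with the principalization $\Prym_p(\tGa/\Ga)$ of the Prym variety.

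\medskip

This paper gives a simpler proof of their main result, Theorem~4.9 in~\cite{RZ23}.

\begin{maintheorem}[Theorem~\ref{thm:main}]\label{thm:A}
Let $\pi:\tGa\to\Ga$ be a harmonic double cover of metric graphs, and let $M$ be its matroid, decorated with the index function, the edge lengths, and the orientation $\overrightarrow{M}$ induced by an orientation of $\pi$. Then $\Prym(M)$ is a principally polarized tropical abelian variety, it is unchanged up to isomorphism by reorienting $\overrightarrow{M}$, and
\[
\Prym_p(\tGa/\Ga)\cong\Prym(M).
\]
\end{maintheorem}

The original proof describes the bases of $M^*$ in terms of two kinds of elementary covers, matches them with Zaslavsky's description, and sorts the circuits of $M$ into six topological types. The coefficients of the cycles are read off from this list. The cycles are then shown to span $\Ker\pi_*$ in two stages: by a special choice of basis when the dilation subgraph is empty or connected, and by a reduction to that case in general.

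We need none of these steps. Let $\iota$ be the involution of the cover. We compute in the sublattice $\La_0=\Im(\Id-\iota_*)$ of $\Ker\pi_*$, because this is the lattice that the index function measures. If $F$ is independent in $M^*$, then contracting everything outside $F$ turns $\Ga$ into a graph $Q$, and turns $\tGa$ into $Q$ with every edge doubled. It follows at once that the restriction of $\La_0$ to $F$ is
\[
H_1(Q,\ZZ)+2\ZZ^F
\]
(Lemma~\ref{lem:key}). This formula gives both a linear representation of the matroid and the coefficients of its cycles. Spanning then follows by induction on the support.

Sections~\ref{sec:matroid} and~\ref{sec:recovery} contain the whole proof of Theorem~\ref{thm:A}. We take only definitions from~\cite{RZ23}, and use no results beyond linear algebra and the homology of graphs. Section~\ref{sec:further} draws two further consequences from the lemma. The first is the other principal result of~\cite{RZ23}, again without case analysis. The second settles a point left open in Remark~4.10 of that paper.

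\begin{maintheorem}[Theorems~\ref{thm:simplification} and~\ref{thm:polarization}]
Simplifying a double cover does not change $\Prym_p(\tGa/\Ga)$. Moreover, the decorated matroid determines $\Prym(\tGa/\Ga)$ itself, together with its induced polarization.
\end{maintheorem}

Several of our ingredients have a history. Viewing circuits as minimal supports in a lattice is due to Tutte~\cite{Tut65}, and was applied to signed graphs by Bouchet~\cite{Bou83}. Chen and Wang~\cite{CW09} proved that circuit vectors span the flow lattice of a signed graph, Chen~\cite{Che25} treats signed graphs with half-edges, and~\cite{CWZ17} studies flows by lifting them to the double cover. These works describe circuits by their topological types and do not consider the index function. Our induction on the support is the standard one for regular chain groups. In fact, every saturated lattice is spanned by its circuits (see Section~8 of~\cite{ES96}), though we do not use this.

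The lattice $\La_0$ appears, up to scaling, in the work of Alexeev, Birkenhake, and Hulek~\cite{ABH02}, whose division of edges into three types corresponds to the case of a single edge in Section~\ref{sec:matroid}. It also defines the \emph{continuous Prym variety} of~\cite{RZ25}, and explicit bases for it are constructed there and in~\cite{Cap26}. For a free cover and a basis $F$ of $M^*$, the index in $\ZZ^F$ of the lattice displayed above is the local degree of the Abel--Prym map found by Len and Zakharov~\cite{LZ22}. Our contribution is the formula for the restricted lattice itself, and its use in place of the classification.

\section{Setup and notation}

In this section we fix notation for double covers and recall the definition of the Prym variety, following~\cite{RZ23}.

\subsection{Double covers}\label{subsec:covers}
Graphs are finite and may have loops and multiple edges. For a set of edges $F$ of a graph $G$, the graph $G\backslash F$ is obtained by deleting $F$ and keeping all vertices.

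A \emph{double cover} $p:\tG\to G$, or harmonic morphism of degree two, is the quotient map by an involution $\iota$ of $\tG$ that does not reverse any edge. As in~\cite{RZ23}, both graphs are connected. A vertex or edge of $G$ is \emph{dilated} if it has one preimage and \emph{undilated} if it has two. The preimage of a connected subgraph of $G$ is either connected or has two components exchanged by $\iota$.

We orient $G$ and lift the orientation to $\tG$. We write $E$ for the set of \emph{undilated} edges of $G$, and $\te^+,\te^-$ for the preimages of $e\in E$. A double cover of metric graphs $\pi:\tGa\to\Ga$ is given by a model $p:\tG\to G$, which we fix, and positive lengths $\ell(e)$ on the edges of $G$. The preimages of $e$ have length $\ell(e)$ if $e$ is undilated, and $\ell(e)/2$ if it is dilated.

\subsection{Two lattices}
Consider the following subgroups of $H_1(\tG,\ZZ)$:
\[
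\La=\Ker\big(p_*:H_1(\tG,\ZZ)\to H_1(G,\ZZ)\big),\qquad \La_0=\Im(\Id-\iota_*).
\]
The elements of $\La$ are the cycles of the form $x=\sum_{e\in E}x(e)(\te^+-\te^-)$, and we use the coordinates $x(e)$ to view $\La$ as a subgroup of $\ZZ^E$. Let $W\subset\RR^E$ be its real span. An integer chain with a nonzero multiple that is closed is itself closed, and $x-\iota_*x=2x$ for $x\in\La$. Hence
\begin{equation}\label{eq:lattices}
2\La\subset\La_0\subset\La=W\cap\ZZ^E.
\end{equation}
For $z\in H_1(\tG,\ZZ)$, the element $z-\iota_*z\in\La_0$ has coordinates
\begin{equation}\label{eq:coordinates}
(z-\iota_*z)(e)=z(\te^+)-z(\te^-).
\end{equation}

\subsection{The tropical Prym variety}
An \emph{integral torus} is a triple $(A,A',[\cdot,\cdot])$ consisting of two lattices of equal rank and a nondegenerate real pairing between them. Its underlying torus is $\Hom(A,\RR)/A'$. A \emph{polarization} is a homomorphism $\xi:A'\to A$ such that $[\xi(\cdot),\cdot]$ is symmetric and positive definite. If $\xi$ is bijective, the torus is a \emph{principally polarized tropical abelian variety}, or \emph{pptav}. Thus a lattice $A$ with a positive definite form defines a pptav $(A,A,[\cdot,\cdot])$ with $\xi=\Id$, and isometric lattices define isomorphic pptavs.

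The \emph{integration pairing} on $H_1(\tG,\ZZ)$ is $[z,z']=\sum_{\te}z(\te)z'(\te)\ell(\te)$. On $\La$ it is the restriction of the positive definite form
\begin{equation}\label{eq:pairing}
[x,y]=\sum_{e\in E}2x(e)y(e)\ell(e),\qquad x,y\in\RR^E.
\end{equation}
Let $p^*:H_1(G,\ZZ)\to H_1(\tG,\ZZ)$ be the pullback, induced by the map of chains with $p^*p_*=\Id+\iota_*$, and let $K$ be the quotient of $\Coker p^*$ by its torsion. The \emph{Prym variety} is $\Prym(\tGa/\Ga)=(K,\La,[\cdot,\cdot])$, and its \emph{induced polarization} is the natural map $\xi:\La\to K$. The \emph{principalization} is obtained by replacing $K$ with $\Im\xi\cong\La$, so that
\begin{equation}\label{eq:Prymp}
\Prym_p(\tGa/\Ga)=(\La,\La,[\cdot,\cdot]).
\end{equation}

\section{The matroid and its linear representation}\label{sec:matroid}

We now define the matroid of a double cover and prove the lemma on which the rest of the paper depends. For $F\subset E$, we denote by $r_F:\RR^E\to\RR^F$ the restriction map.

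\begin{definition}[Definitions~3.3 and~4.3 in~\cite{RZ23}]
A set $F\subset E$ is \emph{independent} if every connected component of $G\backslash F$ has connected preimage in $\tG$. Its \emph{index} $\ind(F)$ is the number of these components.
\end{definition}

\subsection{Restricting to an independent set}

\begin{lemma}\label{lem:key}
Let $F$ be an independent set, and let $Q$ be the graph with edge set $F$ obtained from $G$ by contracting each connected component of $G\backslash F$ to a vertex. Then
\begin{equation}\label{eq:key}
r_F(\La_0)=H_1(Q,\ZZ)+2\ZZ^F.
\end{equation}
In particular, for every $e\in F$ we have
\begin{equation}\label{eq:axis}
r_F(\La_0)\cap\RR e=2^{\ind(F)-\ind(F\backslash\{e\})}\,\ZZ e.
\end{equation}
\end{lemma}

\begin{proof}
Let $\tQ$ be obtained from $\tG$ by contracting each connected component of $\tG\backslash p^{-1}(F)$ to a vertex. Since $F$ is independent, $\tQ$ has the same vertices as $Q$, and each edge $e$ of $Q$ is replaced by two parallel copies $\te^\pm$. So for $a,b\in\ZZ^F$, the chain $\sum_{e\in F}\big(a(e)\te^++b(e)\te^-\big)$ is a cycle of $\tQ$ if and only if $a+b\in H_1(Q,\ZZ)$.

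The cycles of $\tQ$ are exactly the restrictions of the cycles of $\tG$ to $p^{-1}(F)$, because a cycle of $\tQ$ can be closed up by paths in the contracted components. By~\eqref{eq:coordinates}, the group $r_F(\La_0)$ therefore consists of the vectors
\[
a-b=(a+b)-2b,
\]
where $a+b\in H_1(Q,\ZZ)$ and $b\in\ZZ^F$ are arbitrary. This proves~\eqref{eq:key}.

If $e$ is a loop of $Q$, then $\ind(F\backslash\{e\})=\ind(F)$ and $e\in H_1(Q,\ZZ)$, so both sides of~\eqref{eq:axis} are $\ZZ e$. Otherwise $\ind(F\backslash\{e\})=\ind(F)-1$. Every element of~\eqref{eq:key} has even boundary in $Q$, while odd multiples of $e$ do not, so both sides are $2\ZZ e$.
\end{proof}

\subsection{Bases and circuits}
The next proposition shows that the independent sets form a matroid $M^*$ on $E$. Its bases are called \emph{ogods} in~\cite{RZ23}, and its dual $M=M(\tGa/\Ga)$ is the \emph{signed graphic matroid} of the cover.

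\begin{proposition}\label{prop:linear}
Let $p:\tG\to G$ be a double cover.
\begin{enumerate}
\item\label{item:indep} A set $F\subset E$ is independent if and only if $r_F(W)=\RR^F$. Thus $M^*$ is the matroid of the linear functionals $x\mapsto x(e)$ on $W$, and $F$ is a basis of $M^*$ if and only if $r_F:W\to\RR^F$ is an isomorphism.
\item\label{item:circuits} The circuits of $M$ are the minimal supports of nonzero vectors of $W$. For each circuit $C$, the space $L_C=W\cap\RR^C$ is a rational line.
\end{enumerate}
\end{proposition}

\begin{proof}
If $F$ is independent, then $r_F(W)=\RR^F$ by Lemma~\ref{lem:key}. If it is not, then the preimage of some component of $G\backslash F$ has two components $U$ and $\iota(U)$. Let $\varphi$ be the function on the vertices of $\tG$ equal to $1$ on $U$, to $-1$ on $\iota(U)$, and to $0$ elsewhere. Its coboundary $d\varphi$ is supported on $p^{-1}(F)$, satisfies $d\varphi(\te^-)=-d\varphi(\te^+)$, and is nonzero because $\tG$ is connected. A coboundary vanishes on cycles, so every $x\in W$ satisfies the nontrivial relation $\sum_{e\in F}d\varphi(\te^+)x(e)=0$. This proves~(\ref{item:indep}).

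A set $S\subset E$ is independent in $M$ if and only if $E\backslash S$ contains a basis of $M^*$. By~(\ref{item:indep}), this means that no nonzero vector of $W$ is supported in $S$, which gives the description of the circuits. If $C$ is a circuit and $e\in C$, then $x\mapsto x(e)$ is injective on $L_C$ by minimality. So $L_C$ is a line, and it is rational because $W$ is.
\end{proof}

\section{Reconstructing the Prym variety}\label{sec:recovery}

In this section we recall the construction of $\Prym(M)$ and prove Theorem~\ref{thm:A}.

\subsection{The decorated matroid}
The nonzero vectors of $L_C$ have two opposite sign patterns $\pm\overrightarrow{C}$, where $\overrightarrow{C}:C\to\{\pm1\}$. These patterns are the \emph{oriented circuits} of the orientation $\overrightarrow{M}$ induced by the oriented cover (Section~4.4 in~\cite{RZ23}). A \emph{reorientation} reverses the signs of all oriented circuits on a fixed subset of $E$.

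If $C$ is a circuit of $M$ and $e\in C$, then $C\backslash\{e\}$ extends to a basis of $M$, which cannot contain $e$. Its complement is a basis $F$ of $M^*$ with $F\cap C=\{e\}$.

\begin{definition}[Definition~4.8 in~\cite{RZ23}]\label{def:PrymM}
Let $\overrightarrow{C}$ be an oriented circuit. For each $e\in C$, choose a basis $F$ of $M^*$ with $F\cap C=\{e\}$ and set
\[
w_C(e)=2^{\ind(F)-\ind(F\backslash\{e\})}\in\{1,2\}.
\]
The \emph{fundamental cycle} of $\overrightarrow{C}$ is
\[
\ga_C=\frac{1}{\gcd\{w_C(e):e\in C\}}\sum_{e\in C}\overrightarrow{C}(e)\,w_C(e)\,e\in\ZZ^E.
\]
Let $\La(M)\subset\ZZ^E$ be the lattice spanned by all fundamental cycles. We define $\Prym(M)$ to be $(\La(M),\La(M),[\cdot,\cdot])$, with the pairing~\eqref{eq:pairing} and the identity as polarization.
\end{definition}

This construction refers only to $\overrightarrow{M}$, $\ind$, and $\ell$. We must show that it produces actual cycles of $\tG$.

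\begin{proposition}\label{prop:cycles}
The numbers $w_C(e)$ do not depend on the choice of $F$. The vector $\ga_C$ generates $\La\cap L_C$, and $\ga_C(e)=\pm1$ for some $e\in C$.
\end{proposition}

\begin{proof}
By~\eqref{eq:lattices}, the group $\La_0\cap L_C$ is infinite cyclic. Let $\ga'$ be its generator with sign pattern $\overrightarrow{C}$. Take any $e\in C$ and any basis $F$ of $M^*$ with $F\cap C=\{e\}$. The isomorphism $r_F:W\to\RR^F$ maps the line $L_C$ onto the line $\RR e$, so it maps $\La_0\cap L_C$ onto $r_F(\La_0)\cap\RR e$. Equation~\eqref{eq:axis} now gives
\[
|\ga'(e)|=2^{\ind(F)-\ind(F\backslash\{e\})}=w_C(e),
\]
and the left hand side does not involve $F$.

It follows that $\ga_C$ is $\ga'$ divided by the greatest common divisor of its coordinates. Thus $\ga_C$ generates $\ZZ^E\cap L_C=\La\cap L_C$. Its nonzero coordinates lie in $\{\pm1,\pm2\}$ and are not all even, so one of them is $\pm1$.
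\end{proof}

\begin{example}
Suppose that $G$ consists of an edge $e$ joining two vertices, with a loop at each vertex whose preimage is connected and undilated. Then $E$ is the only circuit, and $w_E=|\ga_E|$ equals $2$ on $e$ and $1$ on the loops. If we contract the loops, both vertices become dilated. We still have $w_E(e)=2$, but now $\ga_E=\pm e$ and $\La_0=2\La$. In both cases $w_E$ describes the generator of $\La_0$, which is why Lemma~\ref{lem:key} is stated for this lattice.
\end{example}

\subsection{The reconstruction theorem}

\begin{theorem}\label{thm:main}
Let $\pi:\tGa\to\Ga$ be a double cover of metric graphs, and let $M$ be its decorated matroid. Then $\La(M)=\La$. Consequently $\Prym(M)$ is a pptav isomorphic to $\Prym_p(\tGa/\Ga)$, and its isomorphism class depends on $\overrightarrow{M}$ only up to reorientation.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:cycles} shows that $\La(M)\subset\La$. Conversely, let $x\in\La$ be nonzero. Its support contains a circuit $C$ by Proposition~\ref{prop:linear}. Choose $e\in C$ with $\ga_C(e)=\pm1$. Then
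\[
x-x(e)\ga_C(e)\,\ga_C
\]
lies in $\La$ and has strictly smaller support than $x$. By induction on the size of the support, $x\in\La(M)$.

Hence $\La(M)=\La$. Both lattices carry the pairing~\eqref{eq:pairing}, so $\Prym(M)$ is the pptav~\eqref{eq:Prymp}. Finally, a reorientation changes the signs of a fixed set of coordinates in every $\ga_C$, and this is an isometry of~\eqref{eq:pairing}.
\end{proof}

\section{Simplification and the induced polarization}\label{sec:further}

The proof of Theorem~\ref{thm:A} is complete. We conclude with two more applications of Lemma~\ref{lem:key}.

\subsection{Invariance under simplification}
To \emph{contract} an edge $f\in E$ is to contract $f$ in $G$ and both of its preimages in $\tG$. The result is again a double cover. If $\{f\}$ is independent, we set $\mult(f)=2^{\ind(\{f\})-1}\in\{1,2\}$. A \emph{simplification} of $\pi$ (Definition~5.2 in~\cite{RZ23}) is obtained by applying the following moves for as long as possible:
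\begin{enumerate}
\item If $\{f\}$ is a circuit of $M^*$, contract $f$.
\item If $\{f,g\}$ is a two-element circuit of $M^*$ with $\mult(f)\geq\mult(g)$, contract $f$ and replace $\ell(g)$ by $\ell(g)+\big(\mult(f)/\mult(g)\big)^2\ell(f)$.
\end{enumerate}

\begin{theorem}[Theorem~5.3 in~\cite{RZ23}]\label{thm:simplification}
Neither move changes the isomorphism class of $\Prym_p(\tGa/\Ga)$.
\end{theorem}

\begin{proof}
For the first move, Proposition~\ref{prop:linear} gives $x(f)=0$ on $W$. For the second, it gives $x(f)=m\,x(g)$ on $W$ for some real number $m$. By~\eqref{eq:axis}, these two functionals map $\La_0$ onto $\mult(f)\ZZ$ and $\mult(g)\ZZ$. So $m=\pm\mult(f)/\mult(g)$, which is an integer.

Let $\La'$ and $W'$ be the lattice and the vector space of the contracted cover. For $F\subset E\backslash\{f\}$, the contraction does not affect the sets of components of $G\backslash F$ and of its preimage. The new matroid of independent sets is therefore the deletion $M^*\backslash f$. It has the same rank as $M^*$ because $f$ lies in a circuit, so $\dim W'=\dim W$.

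Forgetting the coordinate $f$ maps $W$ to $W'$. By the first paragraph, this map is injective, hence bijective, and a vector is integral if and only if its image is. So it identifies $\La$ with $\La'$. In~\eqref{eq:pairing}, the term for $f$ is zero for the first move and equals $2x(g)y(g)m^2\ell(f)$ for the second. Thus the identification is an isometry for the new edge lengths.
\end{proof}

\subsection{Recovering the polarization}
Fix a basis $F$ of $M^*$, and call $D\subset F$ a \emph{bond} if it is minimal subject to $\ind(D)>1$.

\begin{theorem}\label{thm:polarization}
We have
\[
\La_0=\Big\{x\in\La(M):\sum_{e\in D}x(e)\text{ is even for every bond }D\subset F\Big\},
\]
and $\Prym(\tGa/\Ga)$ is isomorphic to $\big(\La_0,\La(M),\tfrac12[\cdot,\cdot]\big)$ with the polarization $x\mapsto2x$. In particular, the decorated matroid determines the Prym variety with its induced polarization.
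\end{theorem}

\begin{proof}
Let $Q$ be as in Lemma~\ref{lem:key}, and let $x\in\La(M)=\La$. Since $r_F$ is injective on $W$, we have $x\in\La_0$ if and only if $r_F(x)\in H_1(Q,\ZZ)+2\ZZ^F$. This says that $r_F(x)$ reduces to a cycle of $Q$ modulo $2$, or equivalently that it has even sum on every minimal edge cut of $Q$. For $D\subset F$, the graph $Q\backslash D$ has $\ind(D)$ components, so the minimal edge cuts are the bonds.

The image of $p^*$ is $\iota_*$-invariant elementwise, and $2z=p^*p_*z$ whenever $\iota_*z=z$. So $K$ is the quotient of $H_1(\tG,\ZZ)$ by $\Ker(\Id-\iota_*)$, and $\Id-\iota_*$ identifies $K$ with $\La_0$. Under this identification, $\xi(x)=x-\iota_*x=2x$ for $x\in\La$. The pairing becomes $\frac12[\cdot,\cdot]$, because $[z,y]=\frac12[z-\iota_*z,y]$ for all $z\in H_1(\tG,\ZZ)$ and $y\in\La$.
\end{proof}

\end{document}
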